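\documentclass[11pt,a4paper]{article}
\usepackage[left=2.8cm,right=2.8cm,top=3cm,bottom=3.5cm]{geometry}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sltwo}{\mathfrak{sl}(2,\mathbb{R})}
\newcommand{\SL}{SL(2,\mathbb{R})}

\begin{document}
\begin{center}
{\Large\bf Central Charges of All Squashed AdS$_3$ Vacua\\[2mm]
in Three-Dimensional Gravity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{2mm}

\begin{abstract}
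In three-dimensional gravity with arbitrary higher derivative terms, tensor matter and a
gravitational Chern-Simons term, we show that every left-invariant vacuum on $\SL$ has an
asymptotic Virasoro algebra, and that its central charge is the extremal value of the Lagrangian
density. For warped AdS$_3$, the same number and the gravitational anomaly fix the Kac-Moody
level and the black hole entropy. No $U(1)$ isometry is required, and we obtain in closed form
the central charges of the triaxially squashed vacua of massive gravity.
\end{abstract}

\section{Introduction}

The Cardy formula~\cite{cardy} converts a central charge into a number of black hole states, and
in three-dimensional gravity the central charge can be computed classically. For anti-de Sitter
(AdS) vacua the answer is known in general. The Brown-Henneaux value $c=3\ell/2G_3$~\cite{bh} is
replaced in a higher derivative theory by the extremum of the Lagrangian density as a function of
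the AdS radius~\cite{ss,kl1}. A gravitational Chern-Simons term~\cite{djt} with mass parameter
$\mu$ splits the two central charges by $c_R-c_L=3/G_3\mu$~\cite{kl2}.

Massive gravity also has vacua in which AdS$_3$ is squashed. The best known is warped AdS$_3$,
with isometry $\SL\times U(1)$ and warping parameter $\nu$. In topologically massive gravity (TMG)
its central charges were conjectured in Ref.~\cite{alpss}, and $c_R$ was derived in
Ref.~\cite{cd}. For the warped black holes~\cite{clement} of new massive gravity
(NMG)~\cite{bht}, Kim and Son~\cite{ks} reduced the theory to two dimensions, compared the entropy
function~\cite{sen} with the Cardy formula, and conjectured
\begin{equation}
c=\frac{96\,\ell\nu^3}{G_3(20\nu^2-3)(\nu^2+3)} .
\label{c:KS}
\end{equation}
Tonni extended the proposal to the combination of TMG and NMG~\cite{tonni}, and Donnay and Giribet
obtained Eq.~\eqref{c:KS} from the asymptotic symmetry algebra~\cite{dg}.

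The most general result that we know is due to Detournay, Douxchamps, Ng and Zwikel~\cite{ddnz}.
For any covariant Lagrangian of the metric alone, they expressed the central charge and the
Kac-Moody level of spacelike warped AdS$_3$ through $\delta L/\delta R_{\mu\nu\rho\sigma}$, and
matched the Wald entropy with the warped Cardy formula~\cite{dhh}. Matter fields and the
Chern-Simons term have been treated in particular models~\cite{cd,dhh,cgr}. All these works use
the $U(1)$ isometry. It provides the circle of the dimensional reduction in Ref.~\cite{ks}, and in
Ref.~\cite{ddnz} it provides the boost symmetry that restricts the curvature tensors. However, TMG
and NMG also have triaxially squashed vacua whose only continuous isometry is
$\SL$~\cite{nb,ortiz,bs,sp}. To our knowledge no central charge has been computed for them.

In this paper we treat all these theories and vacua together. The Lagrangian three-form is
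\begin{equation}
\bL=\bL_0(g,\psi)+\beta\,\tr\Big(\varpi\, d\varpi+\frac23\varpi^3\Big),
\qquad \beta=\frac{1}{32\pi G_3\mu},
\label{lag}
\end{equation}
where $\varpi$ is the Levi-Civita connection, $\psi$ is a finite set of tensor fields, and wedge
products are understood. The form $\bL_0$ is any covariant local expression with finitely many
derivatives which is smooth near the vacuum. Let $\theta^a$ be the left-invariant one-forms of
$\SL$, normalized so that $\eta_{ab}\theta^a\theta^b$ is AdS$_3$ of radius $2$, with
$\theta^0\theta^1\theta^2$ positively oriented. For a Lorentzian metric $h_{ab}\theta^a\theta^b$
and matter fields, both with constant components, we evaluate $\bL$ in the frame $\theta^a$ and
define the $c$-function by
\begin{equation}
\bL=-\frac{\cC(h,\psi)}{48\pi}\;\theta^0\theta^1\theta^2 .
\label{cfun}
\end{equation}
The vacua of this form are the extrema (stationary points) of $\cC$. We shall prove that each of
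them admits boundary conditions with a Virasoro algebra of surface charges, whose central charge is
\begin{equation}
c_R=\cC\big|_{\rm extremum}.
\label{main}
\end{equation}
If the vacuum is also invariant under the right translations generated by $n\in\sltwo$, there is
in addition a $U(1)$ current algebra of level
\begin{equation}
k=-\frac{\eta(n,n)}{6}\,c_L,\qquad c_L\equiv c_R-\frac{3}{G_3\mu},
\label{level}
\end{equation}
and for spacelike $n$ the warped black holes have the entropy $S=\frac{\pi^2}{3}(c_LT_L+c_RT_R)$.
These statements hold for every covariant choice of the symplectic current. The conjecture
\eqref{c:KS} is a special case. For the triaxial vacua of NMG with $m^2>0$ and $\Lambda>0$ we find
\begin{equation}
c=\frac{12}{G_3m}\sqrt{1+\sqrt{5\Lambda/m^2}}\,,
\label{c:tri}
\end{equation}
and for those of TMG we find $c_R=15/G_3\mu$.

The proof reduces the theory to a Chern-Simons theory instead of a two-dimensional one. Several
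earlier ideas enter. The Chern-Simons form of Einstein gravity~\cite{at,witten} is an instance of
Cartan geometry~\cite{wise}, and around AdS$_3$ higher derivative terms can be removed
perturbatively by field redefinitions~\cite{gs}. An $\SL\times U(1)$ Chern-Simons theory was
proposed as a minimal model of warped holography in Ref.~\cite{hr}, and its black holes were
studied in Ref.~\cite{adr}. In two string truncations, the symplectic form of the non-propagating
sector was shown to be that of Einstein gravity~\cite{cgr}. What we add is that such a description
follows from every Lagrangian~\eqref{lag}, with levels given by Eqs.~\eqref{main} and
\eqref{level}.

Section~\ref{sec:CS} carries out the reduction of the action and of the symplectic current. In
Sec.~\ref{sec:c} we give the boundary conditions and derive the central charges and the entropy.
The extrema for massive gravity are worked out in Sec.~\ref{sec:MG}, and Sec.~\ref{sec:disc}
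discusses the scope of the results.

\section{Chern-Simons reduced gravity}
\label{sec:CS}

We write $\Phi=(g,\psi)$ and $\delta\bL=\bE\cdot\delta\Phi+d\Theta$. The field equations $\bE=0$
are covariant. They do not depend on the frame used for $\varpi$, since an infinitesimal change of
frame changes $\bL$ by an exact form.

In this section the vacuum is any reductive homogeneous solution $\mathsf G/\mathsf H$. Thus the
symmetry algebra is $\fg=\fm\oplus\fh$ with $[\fh,\fm]\subset\fm$ and $\dim\fm=3$, and the fields
are given by $\fh$-invariant tensors $h_{ab}$ and $\psi_{a\cdots b}$ on $\fm$. Let $\bA=e+\alpha$
be a $\fg$-valued one-form whose $\fm$-part $e$ is a positively oriented coframe. Our ansatz is
\begin{equation}
g=h_{ab}\,e^a\otimes e^b,\qquad \psi=\psi_{a\cdots b}\,e^a\otimes\cdots\otimes e^b ,
\label{ansatz}
\end{equation}
which we denote by $\Phi[\bA]$, and $\varpi$ is taken in the frame $e^a$. If
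$F=d\bA+\frac12[\bA,\bA]$ vanishes, then locally $\bA=\mathsf g^{-1}d\mathsf g$, and $\Phi[\bA]$
is the pull-back of the vacuum by the local diffeomorphism $x\mapsto\mathsf g(x)\mathsf H$. Hence
every flat $\bA$ gives an exact solution. In general,
\begin{equation}
de+[\alpha,e]=F_\fm-\tfrac12[e,e]_\fm,\qquad
d\alpha+\tfrac12[\alpha,\alpha]=F_\fh-\tfrac12[e,e]_\fh .
\label{structure}
\end{equation}

We shall need control over total derivatives. Let $X_a$ be the vector fields dual to $e^a$. We
call a form \emph{frame-local} if its components in the basis $e^a$ are smooth functions, without
explicit dependence on position, of the components $\alpha_b$, $F_{bc}$ and finitely many of their
$X$-derivatives. It may also depend multilinearly on the frame components of variations
$a=\delta\bA$ and on their $X$-derivatives. Equation~\eqref{structure} expresses $de^a$ and
$[X_a,X_b]$ in these variables, so exterior differentiation, variation and integration by parts
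preserve frame-locality. By $O(F^2)$ we mean a finite sum of frame-local terms, each containing
two factors of $F$ or its derivatives.

We now show that
\begin{equation}
\bL(\Phi[\bA])=\kappa\Big(\bA,\;d\bA+\tfrac13[\bA,\bA]\Big)+dB+Q,\qquad Q=O(F^2),
\label{normal}
\end{equation}
where $B$ is frame-local and $\kappa$ is a $\fg$-invariant symmetric bilinear form obeying
\begin{equation}
\kappa(Z,Z')=\beta\,\tr_\fm(\ad Z\,\ad Z')\qquad\text{for }Z,Z'\in\fh .
\label{anomaly}
\end{equation}

The matrix $\hat\alpha=\ad\,\alpha|_\fm$ defines a connection $\hat\nabla$ for which all constant
$\fh$-invariant tensors are parallel, in particular $g$, $\psi$ and the volume form $\vol$. Its
torsion $T$ and curvature $\hat R$ are given by Eq.~\eqref{structure}, so each is an invariant
constant plus a term linear in $F$. The same is true of the contorsion $\cK=\varpi-\hat\alpha$,
which is linear in $T$. Therefore the Riemann tensor, $\psi$ and all their Levi-Civita derivatives
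are polynomials in $F,\hat\nabla F,\dots$ with invariant constant coefficients. For the
Chern-Simons term we use
\begin{equation}
\tr\big(\varpi d\varpi+\tfrac23\varpi^3\big)
=\tr\big(\hat\alpha d\hat\alpha+\tfrac23\hat\alpha^3\big)
+\tr\big(2\cK\hat R+\cK\hat D\cK+\tfrac23\cK^3\big)+d\,\tr(\cK\hat\alpha),
\end{equation}
where $\hat D$ is the exterior covariant derivative of $\hat\nabla$. The middle term combines with
$\bL_0$ into $\mathcal U(F,\hat\nabla F,\dots)\,\vol$, with $\mathcal U$ a smooth $\fh$-invariant
function.

Expand $\mathcal U$ to first order about $F=0$. The remainder is $O(F^2)$, and the coefficients of
the linear terms are invariant, hence parallel. A linear term with $j\ge1$ derivatives is thus a
divergence $\hat\nabla_d Y^d$, with $Y$ linear in $\hat\nabla^{j-1}F$. The form
$\hat\nabla_dY^d\,\vol$ differs from $d(i_Y\vol)$ by the trace of the torsion contracted with $Y$.
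This difference is a linear term with $j-1$ derivatives and invariant coefficients, plus $O(F^2)$.
By induction on $j$,
\begin{equation}
\bL=\mathcal U(0)\,\vol+M_{aI}\,e^aF^I
+\beta\,\tr\big(\hat\alpha d\hat\alpha+\tfrac23\hat\alpha^3\big)+dB'+O(F^2),
\end{equation}
where $I$ labels a basis of $\fg$, the $M_{aI}$ are constants, and $B'$ is frame-local. The first
three terms have constant coefficients when written in terms of $\bA$ and $d\bA$. After moving a
combination of the forms $d(\bA^I\bA^J)$ into $dB'$, they become
\begin{equation}
\kappa_{IJ}\,\bA^Id\bA^J+\tfrac13N_{IJK}\,\bA^I\bA^J\bA^K
\label{cubic}
\end{equation}
with $\kappa$ symmetric and $N$ totally antisymmetric. Only the term proportional to $\beta$
contains $\alpha\,d\alpha$, which proves Eq.~\eqref{anomaly}.

So far the field equations have not been used. Every flat $\bA$ is a stationary point of
$\int\bL(\Phi[\bA])$, because $\Phi[\bA]$ is a solution. It is also a stationary point of the
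integral of any $O(F^2)$ term. It must therefore solve the equations
$2\kappa_{IJ}d\bA^J+N_{IJK}\bA^J\bA^K=0$ that follow from Eq.~\eqref{cubic}. With structure
constants $f^L{}_{JK}$, this means
\begin{equation}
\big(N_{IJK}-\kappa_{IL}f^L{}_{JK}\big)\,\bA^J\bA^K=0 .
\end{equation}
A flat connection can take any value $\bA_\mu$ at $x=0$, as $\mathsf g=\exp(\bA_\mu x^\mu)$ shows,
and the condition on $e$ is open. Hence $N_{IJK}=\kappa_{IL}f^L{}_{JK}$. The antisymmetry of $N$
now says that $\kappa$ is $\fg$-invariant, and Eq.~\eqref{normal} follows.

Next we reduce the symplectic structure. By a symplectic current we mean any covariant local
two-form $\omega(\delta_1\Phi,\delta_2\Phi)$, bilinear and antisymmetric, such that
\begin{equation}
d\omega=\delta_2\bE\cdot\delta_1\Phi-\delta_1\bE\cdot\delta_2\Phi
\label{domega}
\end{equation}
for arbitrary variations about a solution. The Lee-Wald current~\cite{lw} is an example. It is
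covariant for $\beta\neq0$ as well, when the Chern-Simons term is written with Christoffel
symbols, because their variation is a tensor. Different choices differ by exact terms, and such
terms can change a central charge~\cite{acott}, so we keep the choice arbitrary. We claim that for
flat $\bA$ and variations with $Da_i\equiv da_i+[\bA,a_i]=0$,
\begin{equation}
\omega(\delta_1\Phi,\delta_2\Phi)=-2\kappa(a_1,a_2)+dW(a_1,a_2),
\label{omega}
\end{equation}
where $W$ is a frame-local bilinear one-form.

To prove this, take $\bA$ flat but let $a_1$ and $a_2$ be arbitrary. The first term of
Eq.~\eqref{normal} has the symplectic potential $-\kappa(\bA,\delta\bA)$ and the current
$-2\kappa(a_1,a_2)$. Each term in the symplectic potential of $Q$ retains a factor of $F$ or of a
derivative of $F$. Each term in its current $\omega_Q$ therefore contains $Da_1$ or $Da_2$,
possibly differentiated. The ansatz~\eqref{ansatz} is algebraic in $\bA$ and $\bE=0$ on the
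background, so the current $-2\kappa(a_1,a_2)+\omega_Q$ also obeys Eq.~\eqref{domega}. Thus
\begin{equation}
\mathbf J=\omega+2\kappa(a_1,a_2)-\omega_Q
\end{equation}
is frame-local and closed for all $a_1$.

Such a form is exact by an argument of Wald~\cite{wald}, which we repeat to see that the primitive
is frame-local. Write the vector dual to $\mathbf J$ as
$\sum_{j\le N}J^{c|d_1\cdots d_j}X_{d_1}\cdots X_{d_j}a_1$, suppressing the component indices of
$a_1$. The coefficients can be taken symmetric in the $d$'s, since commutators lower the order.
Closure for all $a_1$ gives $J^{(c|d_1\cdots d_N)}=0$. For $N=0$ this says $\mathbf J=0$. For
$N\geq1$ it gives $J^{(d_1|d_2\cdots d_N)c}=-J^{c|d_1\cdots d_N}/N$. Hence the divergence of the
antisymmetric tensor
\begin{equation}
U^{cd}=\frac{N}{N+1}\Big(J^{c|dd_2\cdots d_N}-J^{d|cd_2\cdots d_N}\Big)X_{d_2}\cdots X_{d_N}a_1
\end{equation}
has the same terms of order $N$ as $\mathbf J$. Subtracting it leaves a closed frame-local form of
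lower order, and iteration gives $\mathbf J=dW$ with $W$ frame-local. Setting $Da_i=0$ removes
$\omega_Q$ and proves Eq.~\eqref{omega}.

The surface charges follow. If $\delta\Phi$ solves the linearized equations about any solution,
$\omega(\delta\Phi,\pounds_\xi\Phi)$ is closed for all vector fields $\xi$. The same argument,
with covariant derivatives, shows that it equals $d\mathbf k_\xi$ for a covariant local one-form
$\mathbf k_\xi$ linear in $\xi$. The charge is defined by $\delta H_\xi=\oint\mathbf k_\xi$ on the
circle at infinity~\cite{iw}. For flat $\bA$ we have $\pounds_\xi\bA=D(i_\xi\bA)$, and
$\fh$-valued gauge transformations do not change $\Phi[\bA]$. So $\pounds_\xi\Phi$ is produced by
$\delta\bA=D\boldsymbol\lambda$ for any $\boldsymbol\lambda$ whose $\fm$-part is $i_\xi e$. When
$Da=0$ we have $-\kappa(a,D\boldsymbol\lambda)=d\kappa(\boldsymbol\lambda,a)$. Multiply $\xi$ and
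$\boldsymbol\lambda$ by a function equal to $1$ near a given circle and to $0$ further inside, and
integrate Eq.~\eqref{omega} over the annulus in between. Stokes' theorem gives, on every circle,
\begin{equation}
\oint\mathbf k_\xi=\oint\Big[\,2\kappa(\boldsymbol\lambda,a)+W(a,D\boldsymbol\lambda)\Big].
\label{charge}
\end{equation}

\section{$c$-function and the central charges}
\label{sec:c}

We use the basis $[J_\pm,J_0]=\pm J_\pm$, $[J_+,J_-]=2J_0$ of $\sltwo$. The invariant form $\eta$
has the nonzero entries $\eta(J_0,J_0)=1$ and $\eta(J_+,J_-)=-2$. The elements
$Y_0=\frac12(J_++J_-)$, $Y_1=J_0$ and $Y_2=\frac12(J_+-J_-)$ have
$\eta_{ab}=\mathrm{diag}(-1,1,1)$ and $[Y_a,Y_b]=\epsilon_{abc}Y^c$ with $\epsilon_{012}=1$. For
the Maurer-Cartan form $\theta=\theta^aY_a$, the equation $d\theta=-\frac12[\theta,\theta]$ gives
\begin{equation}
d(\theta^a\theta^b)=0,\qquad \CS(\theta)=-\theta^0\theta^1\theta^2,\qquad\text{where}\quad
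\CS(A)\equiv\eta\big(A,\,dA+\tfrac13[A,A]\big).
\label{MC}
\end{equation}
When the constants $(h,\psi)$ are varied, $\Theta$ has constant components and is closed by
Eq.~\eqref{MC}. Since $\bE$ also has constant components, $\bE=0$ is equivalent to $d\cC=0$. This
is the principle of symmetric criticality~\cite{palais} in the present case.

Fix such a vacuum, and let $\bar\fh$ be a subalgebra of $\sltwo$, possibly zero, whose adjoint
action preserves $(h,\psi)$. We apply Sec.~\ref{sec:CS} to $\fg=\sltwo\oplus\bar\fh$, with $\fm$
the first summand and $\fh=\{(Z,Z):Z\in\bar\fh\}$. For $\bA=(A,\bar A)$ this gives $e=A-\bar A$
and $\hat\alpha=\ad\bar A$. Because $\sltwo$ is simple, an invariant $\kappa$ has no cross terms
between the summands and is a multiple of $\eta$ on the first. Call that multiple $c_R/48\pi$.
Since $\tr(\ad Z\,\ad Z')=2\eta(Z,Z')$, Eq.~\eqref{anomaly} fixes $\kappa$ on the second summand,
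and we obtain
\begin{equation}
\bL=\frac{c_R}{48\pi}\,\CS(A)-\frac{c_L}{48\pi}\,\CS(\bar A)+dB+O(F^2),\qquad
c_R-c_L=96\pi\beta=\frac{3}{G_3\mu}.
\label{twoCS}
\end{equation}
Now set $A=\theta$ and $\bar A=0$. Then $F=0$ and $\alpha=0$, so the frame-local form $B$ has
constant components and $dB=0$. Comparison of Eqs.~\eqref{cfun}, \eqref{MC} and \eqref{twoCS}
shows that $c_R$ is the value of $\cC$ at the extremum.

It remains to show that $c_R$ is a Virasoro central charge. We take $\bar\fh$ to be zero or
one-dimensional. In the latter case a conjugation and a rescaling bring its generator to the form
\begin{equation}
n=\tfrac12(sJ_+-J_-),\qquad s=\eta(n,n)\in\{1,-1,0\},
\end{equation}
for spacelike, timelike and null warping, respectively. If $\bar\fh=0$, we choose any of these $n$
and set the functions $\cP$ and $u$ below to zero. With $\varphi\sim\varphi+2\pi$, consider the
flat connections
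\begin{equation}
A=b^{-1}\Big[d+\big(J_+-\cL(\varphi)J_-\big)d\varphi\Big]b,\qquad
\bar A=-n\,\cP(\varphi)\,d\varphi,\qquad b=r^{J_0}\exp(-tn),
\label{family}
\end{equation}
where $\cL$ and $\cP$ are arbitrary smooth periodic functions. This gauge is familiar from
Einstein gravity~\cite{chd,banados} and from Refs.~\cite{hr,adr}. The coframe is
\begin{gather}
e=\exp(tn)\Big[J_+\,r\,d\varphi+J_0\frac{dr}{r}-J_-\frac{\cL}{r}\,d\varphi
+n\,(\cP\,d\varphi-dt)\Big]\exp(-tn), \label{coframe}\\
e^0e^1e^2=\Big(1-\frac{s\cL}{r^2}\Big)\,dt\,dr\,d\varphi .
\end{gather}
It is nondegenerate at large $r$, so Eq.~\eqref{ansatz} gives a family of exact solutions there.
We use $t$ as time and orient the circles by $d\varphi$. The opposite convention amounts to
$L_p\to-L_{-p}$ below and reverses the sign of all central terms. Ours is the one in which
Einstein gravity has $c>0$.

For periodic functions $\epsilon(\varphi)$ and $u(\varphi)$, take
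$\boldsymbol\lambda=(\lambda,\bar\lambda)$ with
\begin{equation}
\lambda=b^{-1}\Big[\epsilon J_+-\epsilon'J_0+\big(\tfrac12\epsilon''-\epsilon\cL\big)J_-\Big]b,
\qquad \bar\lambda=n\,(u-\epsilon\cP).
\end{equation}
These transformations preserve the family~\eqref{family} and act on it by
\begin{equation}
\delta\cL=\epsilon\cL'+2\epsilon'\cL-\tfrac12\epsilon''',\qquad \delta\cP=(\epsilon\cP)'-u' .
\label{transf}
\end{equation}
Solving $i_\xi e=\lambda-\bar\lambda$, we find that they are the diffeomorphisms generated by
\begin{equation}
\xi=\epsilon\,\partial_\varphi-r\epsilon'\partial_r+u\,\partial_t
+\frac{\epsilon''}{r^2-s\cL}\Big[r\,\partial_t+\frac s2(\partial_\varphi+\cP\partial_t)\Big].
\label{xi}
\end{equation}

Apart from $c_R$ and $c_L$, all the dependence of Eq.~\eqref{charge} on the theory and on the
choice of $\omega$ is in $W$. We now show that $W$ does not contribute. Let $\mathcal O_j$ be the
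space of functions $r^{-j}f(t,\varphi,1/r)$ with $f$ smooth up to $1/r=0$. By
Eq.~\eqref{coframe}, the matrix relating $e^a$ to $(r\,d\varphi,\,dr/r,\,dt)$ has entries in
$\mathcal O_0$, and so has its inverse. The $X_a$ are therefore $\mathcal O_0$-combinations of
$r^{-1}\partial_\varphi$, $r\partial_r$ and $\partial_t$, and they preserve each $\mathcal O_j$.
The frame components of $\bar A$ lie in $\mathcal O_1$, so the coefficients of $W$ are bounded at
large $r$. For a variation within the family, the frame components of $\delta A$ lie in
$\mathcal O_2$ and those of $\delta\bar A$ in $\mathcal O_1$. Both arguments of
$W(a,D\boldsymbol\lambda)$ are such variations, so the frame components of $W$ are $O(r^{-2})$.
Since $e^a_\varphi=O(r)$, we get $\oint W=O(1/r)$. Here and below, estimates are locally uniform
in $t$.

The same counting allows us to enlarge the family to a set of boundary conditions. We admit all
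solutions whose components in the coframe~\eqref{coframe}, for some $\cL$ and $\cP$, differ from
the constants $(h,\psi)$ by $O(r^{-\Delta})$ with a fixed $\Delta>2$. The same bound is imposed on
the derivatives of the difference by $\partial_t$, $\partial_\varphi$, $r\partial_r$, and on its
variations. The vectors~\eqref{xi} preserve these conditions, because they are
$\mathcal O_0$-combinations of those three derivatives, and $\pounds_\xi e$ is the change of $e$
under Eq.~\eqref{transf} plus a bounded $\fh$-rotation. The frame components of $\xi$ and their
derivatives are $O(r)$. The new terms thus change the covariant form $\mathbf k_\xi$ by
$O(r^{1-\Delta})$ in frame components, and its integral by $O(r^{2-\Delta})\to0$.

Equations~\eqref{charge} and \eqref{twoCS} now give
$\delta H_\xi=\frac1{24\pi}\oint[2c_R\,\epsilon\,\delta\cL+sc_L(u-\epsilon\cP)\delta\cP]\,d\varphi$.
This is finite, independent of $t$ and integrable:
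\begin{equation}
H[\epsilon,u]=\frac{1}{48\pi}\oint d\varphi\,
\Big[\epsilon\,\big(4c_R\,\cL-s\,c_L\cP^2\big)+2s\,c_L\,u\,\cP\Big].
\label{H}
\end{equation}
Let $L_p=H[e^{ip\varphi},0]$ and $P_p=H[0,e^{ip\varphi}]$. From $\{H_1,H_2\}=\delta_2H_1$ and
Eq.~\eqref{transf},
\begin{align}
i\{L_p,L_q\}&=(p-q)L_{p+q}+\frac{c_R}{12}\,p^3\,\delta_{p+q,0},\notag\\
i\{L_p,P_q\}&=-q\,P_{p+q},\qquad
i\{P_p,P_q\}=\frac k2\,p\,\delta_{p+q,0},\qquad k=-\frac{s\,c_L}{6}.
\end{align}
This proves Eqs.~\eqref{main} and \eqref{level}. In particular, a spacelike warped vacuum with
$c_L>0$ has a negative level in every theory~\eqref{lag}, whatever matter is added. For null
warping the $P_p$ vanish identically.

We turn to the entropy. Let $s=1$, so that $n=Y_2$, and let $h=\mathrm{diag}(-v,v,w)$ with
$w\geq v>0$. For constant $\cL>0$ and $\cP>0$, put $x=r+\cL/r$ and $x_+=2\sqrt{\cL}$. The metric
becomes
\begin{equation}
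ds^2=v\Big[-(x^2-x_+^2)\,d\varphi^2+\frac{dx^2}{x^2-x_+^2}\Big]
+w\,\big[dt-(x+\cP)\,d\varphi\big]^2 .
\end{equation}
This is the warped black hole, with the dimensionless temperatures $T_R=x_+/2\pi$ and
$T_L=\cP/2\pi$ of Ref.~\cite{alpss}. Its horizon $x=x_+$ is generated by
$\chi=\partial_\varphi+(x_++\cP)\partial_t$, with surface gravity $x_+$. The matter fields are
invariant tensors on the group, so they are invariant under $\chi$ and smooth at the bifurcation
circle. Under these conditions the Wald entropy, with Tachikawa's term when $\beta\ne0$, obeys the
first law $\frac{x_+}{2\pi}\delta S=\oint\mathbf k_\chi$~\cite{iw,tachikawa}. Equation~\eqref{H}
gives $L_0=(c_Rx_+^2-c_L\cP^2)/24$ and $P_0=c_L\cP/12$, so that
\begin{equation}
\frac{x_+}{2\pi}\,\delta S=\delta L_0+(x_++\cP)\,\delta P_0
=\frac{x_+}{12}\big(c_R\,\delta x_++c_L\,\delta\cP\big).
\end{equation}
The integration constant vanishes. Indeed, passing to the double cover of the $\varphi$ circle
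doubles $x_+$ and $\cP$, and it doubles $S$, which is an integral over the horizon. Therefore
\begin{equation}
S=\frac{\pi^2}{3}\,(c_LT_L+c_RT_R).
\label{entropy}
\end{equation}
For positive $c_L$ and $c_R$ this can be written as
$S=2\pi P_0+2\pi\sqrt{c_R(L_0-P_0^2/k)/6}$, which is the warped Cardy form~\cite{dhh}.

We can also see why the method of Ref.~\cite{ks} gives the right number. Take $\beta=0$ and the
near horizon metric $v(-r^2dt^2+dr^2/r^2)+w(dy/\varepsilon+r\,dt)^2$, with $y\sim y+2\pi$ and
Kaluza-Klein electric field $\varepsilon>0$. By Eq.~\eqref{cfun} the two-dimensional Lagrangian
density is $-\cC/24\varepsilon$, so the entropy function at charge $q$ is
\begin{equation}
\mathcal S=2\pi\Big[q\,\varepsilon+\frac{\cC(v,w,\psi)}{24\,\varepsilon}\Big].
\end{equation}
This scaling in $\varepsilon$ was used for the BTZ black hole in Ref.~\cite{sahoosen}. For
positive $q$ and $c_R$ the extremum is $2\pi\sqrt{c_R\,q/6}$. Thus, in every theory with
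$\beta=0$, the coefficient read off from the Cardy formula with $q$ as the conformal weight is the
Virasoro central charge.

\section{Vacua of massive gravity}
\label{sec:MG}

We keep the Chern-Simons term and take, in the conventions of Ref.~\cite{ks},
\begin{equation}
\bL_0=\frac{1}{16\pi G_3}\Big[R-2\Lambda
-\frac1{m^2}\Big(R_{\mu\nu}R^{\mu\nu}-\frac38R^2\Big)\Big]\vol .
\end{equation}
NMG is the case $1/\mu=0$ and TMG the case $1/m^2=0$. The homogeneous solutions are
known~\cite{nb,ortiz,bs,sp}, but the following variables make their central charges easy to
compute. For $h=\mathrm{diag}(-h_0,h_1,h_2)$ with $h_a>0$, define
\begin{equation}
V=\sqrt{h_0h_1h_2},\qquad \tau=\frac{h_0+h_1+h_2}{V},\qquad \gamma_a=\frac\tau2-\frac{h_a}{V}.
\end{equation}
As in Ref.~\cite{milnor}, the connection in the orthonormal frame $\sqrt{h_a}\,\theta^a$ is
$\varpi=\sum_a\gamma_a\sqrt{h_a}\,\theta^a\,\ad Y_a$, because the torsion-free condition reads
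$\gamma_b+\gamma_c=h_a/V$ for distinct $a,b,c$. This frame differs from $\theta^a$ by a constant
matrix, which does not affect the Chern-Simons form. The sectional curvatures are
$\gamma_b\gamma_c-\gamma_a(\gamma_b+\gamma_c)$, and the Ricci eigenvalues are
$-2\gamma_b\gamma_c$. The elementary symmetric polynomials $\sigma_i$ of the $\gamma_a$ obey
$\sigma_1\sigma_2-\sigma_3=\prod_{b<c}(\gamma_b+\gamma_c)=1/V$, so that
\begin{equation}
\sigma_1=\frac\tau2,\qquad \sigma_2=-\frac R2,\qquad \sigma_3=-\frac{\tau R}{4}-\frac1V .
\label{sigmas}
\end{equation}
It follows that
\begin{align}
R_{\mu\nu}R^{\mu\nu}&=4(\sigma_2^2-2\sigma_1\sigma_3)=R^2+\tau^2R+\frac{4\tau}{V},\\
\tr\big(\varpi d\varpi+\tfrac23\varpi^3\big)
&=-2V(\sigma_1\sigma_2-5\sigma_3)\,\theta^0\theta^1\theta^2
=-2\,(5+V\tau R)\,\theta^0\theta^1\theta^2 .
\end{align}
The $c$-function is therefore the polynomial
\begin{equation}
\cC=\frac{3}{G_3}\left\{\frac5\mu+\frac{4\tau}{m^2}
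+V\Big[2\Lambda-R+\frac{\tau R}{\mu}+\frac1{m^2}\Big(\frac58R^2+\tau^2R\Big)\Big]\right\}.
\label{cMG}
\end{equation}
Both sides are invariant under the adjoint action on $h$, if we set $V=\sqrt{-\det h}$ and
$\tau=\eta^{ab}h_{ab}/V$. The orbits of diagonal forms with distinct $h_a$ fill an open set. By
analyticity Eq.~\eqref{cMG} holds on the whole connected set of Lorentzian $h$.

First let two of the $h_a$ equal $v$ and the third equal $w=4z^2v^2$. This covers AdS$_3$ and its
spacelike and timelike warpings. Then $V=2zv^2$, $R=2z^2-2/v$, $V\tau=2v+4z^2v^2$, and
\begin{equation}
\frac{G_3}{3}\,\cC=\frac1\mu+\frac z{m^2}+v\Big(4z-\frac{4z^2}{\mu}-\frac{10z^3}{m^2}\Big)
+v^2\Big(4\Lambda z-4z^3+\frac{8z^4}{\mu}+\frac{21z^5}{m^2}\Big).
\end{equation}
At an extremum in $v$ the quadratic term is minus one half of the linear term, which gives
\begin{equation}
c_L=c_R-\frac3{G_3\mu}
=\frac{3z}{G_3}\Big[\frac1{m^2}+v\Big(2-\frac{2z}{\mu}-\frac{5z^2}{m^2}\Big)\Big].
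\label{c:warped}
\end{equation}
In the usual notation $z=\nu/\ell$ and $v=\ell^2/(\nu^2+3)$, and the known values provide checks.
For $\nu=1$ we get $c_{L,R}=\frac{3\ell}{2G_3}\big(1\mp\frac1{\mu\ell}-\frac1{2m^2\ell^2}\big)$.
For TMG, where $\mu\ell=3\nu$, we get $c_L=4\nu\ell/G_3(\nu^2+3)$ and
$c_R=(5\nu^2+3)\ell/G_3\nu(\nu^2+3)$, as in Refs.~\cite{alpss,cd}. For NMG, where
$2m^2\ell^2=20\nu^2-3$, we get Eq.~\eqref{c:KS}. If $\partial_t$ is rescaled to unit norm, the
level in NMG becomes $-c_L/6w=-4\nu(\nu^2+3)/G_3\ell(20\nu^2-3)$, as in Ref.~\cite{ddnz}.

Now let the $h_a$ be distinct. Then $(V,R,\tau)$ are local coordinates on the space of orbits,
being equivalent to the elementary symmetric polynomials of the $h_a$. The field equations are
\begin{gather}
2\Lambda-R+\frac{\tau R}{\mu}+\frac1{m^2}\Big(\frac58R^2+\tau^2R\Big)=0, \label{ext:V}\\
-1+\frac\tau\mu+\frac1{m^2}\Big(\frac54R+\tau^2\Big)=0, \label{ext:R}\\
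\frac{VR}{\mu}+\frac{2V\tau R+4}{m^2}=0 . \label{ext:tau}
\end{gather}
Subtracting $R$ times Eq.~\eqref{ext:R} from Eq.~\eqref{ext:V} gives $\Lambda=5R^2/16m^2$, in
agreement with Ref.~\cite{bs}. Then Eq.~\eqref{ext:R} is a quadratic equation for $\tau$, and
Eq.~\eqref{ext:tau} gives $V$. By Eq.~\eqref{ext:V}, every triaxial vacuum has
\begin{equation}
c_R=\frac{3}{G_3}\Big(\frac5\mu+\frac{4\tau}{m^2}\Big).
\label{c:general}
\end{equation}
In TMG the equations require $\Lambda=R=0$ and $\tau=\mu$, and they leave $V$ free. This is the
one-parameter family of Refs.~\cite{nb,ortiz}, and all of it has $c_R=15/G_3\mu$.

In NMG, Eq.~\eqref{ext:tau} gives $V\tau R=-2$, so that $\zeta\equiv-2R/\tau^2$ is positive. Put
$\gamma_a=\tau y_a/2$. By Eq.~\eqref{sigmas}, the $y_a$ are the roots of
\begin{equation}
y^3-y^2+\zeta y+\zeta=0,
\label{cubic:y}
\end{equation}
and the solution is
\begin{equation}
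h_a=\frac{2(1-y_a)}{\zeta\tau^2},\qquad m^2=\tau^2\Big(1-\frac{5\zeta}8\Big),\qquad
\frac{\Lambda}{m^2}=\frac{5\zeta^2}{(8-5\zeta)^2}.
\label{sol:tri}
\end{equation}
The cubic has no real root $y\geq1$, so real roots give $h_a>0$. Its discriminant is
$4\zeta(1-11\zeta-\zeta^2)$, so the roots are real and distinct precisely for
$0<\zeta<(5\sqrt5-11)/2$. Vacua with distinct positive $h_a$ therefore exist if and only if
\begin{equation}
m^2>0,\qquad 0<\frac\Lambda{m^2}<\frac{5}{(39+20\sqrt5)^2}.
\label{window}
\end{equation}
Here $R=-4\sqrt{m^2\Lambda/5}$ and $\tau^2=m^2+\sqrt{5m^2\Lambda}$, and Eq.~\eqref{c:general}
becomes the central charge~\eqref{c:tri}. For example, $\zeta=1/12$ and $\tau^2=2$ give
$h_a=(9-\sqrt{33},\,6,\,9+\sqrt{33})$, with $m^2=91/48$, $\Lambda=5/4368$ and
$c=576\sqrt2/91G_3$.

The $\gamma_a$ of these vacua are distinct and nonzero, so the Ricci eigenvalues are distinct and
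there is no continuous isotropy. The isometry algebra is just $\sltwo$, and neither the AdS$_2$
reduction nor the symmetry argument of Ref.~\cite{ddnz} applies. If $h_0$ is chosen to be the
smallest of the $h_a$, the surfaces of constant $t$ in Eq.~\eqref{coframe} are spacelike at large
$r$. Indeed, their tangent planes tend to conjugates of the span of $J_+$ and $J_0$. On such a
plane $\eta$ is nonnegative and vanishes only along one null line, while
$h-h_0\eta=\mathrm{diag}(0,h_1-h_0,h_2-h_0)$ is nonnegative and is positive on all null lines of
$\eta$.

At the upper end of the range~\eqref{window}, the branch meets the warped vacuum with
$w/v=1+\sqrt5$. For larger $\zeta<8/5$ two of the $h_a$ form a complex pair $h'\pm ih''$. They
are realized by the real Lorentzian form with $-h_{00}=h_{11}=h'$, $h_{01}=h''$ and $h_{22}=h_2$,
which is again an extremum of Eq.~\eqref{cMG}. So Eq.~\eqref{c:tri} is the central charge of a
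vacuum of NMG for all $m^2>0$ and $\Lambda>0$, although the theory has no AdS$_3$ vacuum for these
couplings.

\section{Discussion}
\label{sec:disc}

On the ansatz~\eqref{ansatz}, every theory~\eqref{lag} is a Chern-Simons theory up to an exact
form and terms quadratic in the curvature of the connection. For left-invariant vacua on $\SL$
this gives a Virasoro algebra whose central charge is the extremum of the $c$-function. The
$c$-extremization of Ref.~\cite{kl1} thus extends from AdS$_3$ to all its homogeneous squashings.
The entropy matching of Ref.~\cite{ddnz} extends to theories with tensor matter and a
gravitational anomaly.

Since $c_R$ is an extremal value, it is constant along any differentiable family of such vacua of
a fixed theory. We saw this for the triaxial family of TMG. It also explains why the warped vacua
of the string truncations in Ref.~\cite{cgr}, which are continuously connected to AdS$_3$, keep
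the Brown-Henneaux value. For the same reason, when a vacuum varies smoothly with a coupling, the
first order change of $c_R$ is the change of $\cC$ evaluated on the uncorrected vacuum.

Our results are classical, and they concern the boundary conditions of Sec.~\ref{sec:c}. These
exclude massive modes that decay slowly, as well as independent charges of additional gauge
fields. We have not shown that the vacua are stable or that a dual field theory exists. For warped
vacua $c_L$ appears in the level and in the entropy, but we have not constructed a second Virasoro
algebra. The entropy formula~\eqref{entropy} uses the $U(1)$ isometry, and it remains open whether
the triaxial vacua have black hole excitations whose entropy is governed by Eq.~\eqref{c:tri}.

\end{document}
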